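\documentclass[]{article}

\title{\bf Newman's question for solvable maximal subgroups of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{latexsym,amssymb}
\begin{document}

\maketitle

\begin{abstract}
Newman asked whether a subgroup isomorphic to a maximal subgroup $H$ of a finite solvable group $G$ must be maximal. B. Zhang has recently shown that it must. We remove the hypothesis that $G$ is solvable, and ask what is then required of $H$.

\medskip
Let $H$ be a solvable maximal subgroup of a non-solvable finite group $G$, with core $N$, and let $A$ be the intersection of $H/N$ with a simple factor of the socle of $G/N$. We prove that if $|A|$ exceeds an absolute constant, then every subgroup of $G$ isomorphic to $H$ is conjugate to $H$. Indeed, $H$ is determined up to conjugacy, among the solvable subgroups of $G$, by its order and its Sylow numbers. No restriction is placed on $N$.

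\medskip
In the other direction, we prove that every non-solvable finite group is maximal in some finite group which also contains a non-maximal copy of it. Thus no class of groups $H$ beyond the solvable ones can have Newman's property in all finite overgroups.
\end{abstract}

\section{Introduction}

Let $H$ be a maximal subgroup of a finite group $G$, and let $K \leq G$ be isomorphic to $H$. For solvable $G$, Moshe Newman asked whether $K$ is maximal. Isaacs and Robinson [1] proved this when $H$ has a Sylow tower or Abelian Sylow $2$-subgroups. Glauberman and Robinson [2] showed that a counterexample must involve ${\rm Qd}(2)$ or ${\rm Qd}(3)$, and Zhang [3] then settled the question affirmatively. For general $G$ the statement is false: if $T$ is non-Abelian simple, the diagonal of $T \times T$ is maximal, while $T \times 1$ is not.

\medskip
The results below indicate that what matters is the solvability of $H$, rather than that of $G$. Theorem A deals with solvable $H$ in an arbitrary finite group, outside a range in which the stabilizer in a simple socle factor has bounded order. Theorem B gives a counterexample for every non-solvable $H$. An isomorphism $H \to K$ need not preserve the core of $H$, and $K$ need not contain that core, so the problem cannot simply be passed to the primitive quotient of $G$.

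\medskip
We do not settle the bounded range completely. We know of no counterexample in it, and we have not computed the bound. Theorem A depends on the classification of finite simple groups, through the work of Li and Zhang [4]. For solvable $G$ we quote [3].

\section{Notation, Assumed Background, and Preliminary Results}

For a finite group $X$, we write $X^{m} = \langle x^{m} : x \in X \rangle$, and $|X|_{p^{\prime}}$ for the $p^{\prime}$-part of $|X|$. The \emph{Sylow numbers} of $X$ are the numbers of its Sylow $r$-subgroups, one for each prime $r$.

\medskip
\noindent {\bf Lemma 1:} \emph{Let $P$ be a Sylow $r$-subgroup of a finite group $G$, and suppose that $N_{G}(P) \leq H \leq G$. If $K \leq G$ has the same order as $H$ and the same number of Sylow $r$-subgroups, then some conjugate of $K$ contains $N_{G}(P)$.}

\medskip
\noindent {\bf Proof:} After conjugation, $P \leq K$. Then $|N_{K}(P)| = |N_{H}(P)| = |N_{G}(P)|$.

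\medskip
For the rest of this section and in Section 3, $H$ is a solvable maximal subgroup of a non-solvable finite group $G$. We let $N$ be the core of $H$, and use bars for images in $\bar G = G/N$. By the O'Nan--Scott theorem (see [4], or [5, Section 1]), $\bar G$ is almost simple or of product type. Thus it has a unique minimal normal subgroup
$$S = T_{1} \times \cdots \times T_{k},$$
where the $T_{i}$ are non-Abelian simple groups permuted transitively by $\bar H$. Also $\bar G = \bar H S$, and
$$\bar H \cap S = A_{1} \times \cdots \times A_{k}, \qquad A_{i} = \bar H \cap T_{i} \neq 1.$$
Put $T = T_{1}$ and $A = A_{1}$. The group $H_{0}$ of automorphisms of $T$ induced by $N_{\bar H}(T)$ is a solvable maximal subgroup of the almost simple group $TH_{0}$, and $H_{0} \cap T = A$. This maximality has the following consequence.

\medskip
\noindent (M) \emph{The only proper $H_{0}$-invariant subgroup of $T$ containing $A$ is $A$. In particular, $N_{T}(Y) = A$ for every non-trivial $H_{0}$-invariant subgroup $Y$ of $A$.}

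\medskip
The possible pairs $(T,A)$ are listed in [4]; see also [5]. We use the fact that, apart from finitely many groups $T$, one of the following holds.

\begin{enumerate}
\item[(i)] $T = {\rm Alt}(r)$ for a prime $r$, and $A = T \cap {\rm AGL}(1,r)$.
\item[(ii)] $T = {\rm PSL}(n,q)$ or ${\rm PSU}(n,q)$ for a prime $n \geq 11$, and $A$ is the normalizer in $T$ of a Singer cycle.
\item[(iii)] $T$ is of Lie type, and the ambient algebraic group has rank at most $8$.
\end{enumerate}

The next lemma transfers information from $G$ to $T$, whatever the structure of $N$ may be.

\medskip
\noindent {\bf Lemma 2:} \emph{Suppose that $A$ contains the normalizer in $T$ of a Sylow $r$-subgroup of $T$. Let $K$ be a solvable subgroup of $G$ with the same order and Sylow numbers as $H$, and let $P$ be a Sylow $r$-subgroup of $H$. After replacing $K$ by a conjugate, the following hold, where $X_{i}$ is the projection of $\bar K \cap S$ on $T_{i}$.}

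\begin{enumerate}
\item[(a)] \emph{$N_{\bar G}(\bar P) \leq \bar K$. In particular, $X_{i}$ contains $R_{i} = \bar P \cap T_{i}$, which is a Sylow $r$-subgroup of both $A_{i}$ and $T_{i}$.}
\item[(b)] \emph{$|A|^{k}$ divides $|X_{1}| \cdots |X_{k}|$.}
\item[(c)] \emph{If $X_{i} \leq A_{i}$ for every $i$, then $K = H$.}
\end{enumerate}

\noindent {\bf Proof:} As $[G:H] = [T:A]^{k}$ is prime to $r$, the group $P$ is a Sylow $r$-subgroup of $G$. Put $V = \bar P \cap S = R_{1} \times \cdots \times R_{k}$. The Frattini argument in $\bar H$ gives $\bar G = S N_{\bar H}(V)$. Hence
$$N_{\bar G}(V) = N_{S}(V) N_{\bar H}(V) \leq \bar H,$$
and so $N_{G}(P) \leq H$. By Lemma 1 we may assume that $N_{G}(P) \leq K$. Since $N_{G}(P)$ maps onto $N_{\bar G}(\bar P)$, this proves (a).

\medskip
The number $|A|^{k}[\bar G:S] = |H|/|N|$ divides $|K|/|K \cap N| = |\bar K|$, which in turn divides $|\bar K \cap S|[\bar G:S]$. Therefore $|A|^{k}$ divides $|\bar K \cap S|$, and (b) follows.

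\medskip
In the situation of (c), this divisibility forces $\bar K \cap S = \bar H \cap S$. So $\bar K \leq N_{\bar G}(\bar H \cap S) = \bar H$. Thus $K \leq H$, and the two orders are equal.

\medskip
We now fix notation for case (iii). Write $T = O^{p^{\prime}}({\bf G}^{F})$, where ${\bf G}$ is a simple algebraic group of adjoint type and rank at most $8$ in characteristic $p$, and $F$ is a Steinberg endomorphism. The adjoint representation embeds ${\bf G}$ in ${\rm GL}(d,\bar{\mathbb F}_{p})$ with $d \leq 248$. We need the following standard facts; for the first three, see [6, Chapters 2 and 3].

\begin{enumerate}
\item[(F1)] (Borel--Tits.) If $X \leq {\rm Aut}(T)$ normalizes a non-trivial $p$-subgroup $U$ of $T$, then there is a proper $F$-stable parabolic subgroup ${\bf P}$ such that $U$ lies in its unipotent radical and $X$ normalizes $T \cap {\bf P}$.
\item[(F2)] Let ${\bf C}$ be an $F$-stable connected reductive subgroup of maximal rank which is not a torus. If $|T|$ is large, then $T \cap {\bf C}$ is non-solvable. Moreover, the $p$-part of $|T \cap {\bf C}|$ tends to infinity with $|T|$, uniformly in ${\bf C}$.
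\item[(F3)] Each automorphism of $T$ is induced by a bijective endomorphism of ${\bf G}$ commuting with $F$. Such maps respect tori, centralizers and identity components.
\item[(F4)] An Abelian $p^{\prime}$-subgroup of a connected reductive group in characteristic $p$ normalizes a maximal torus [7, II.5.16].
\end{enumerate}

\noindent {\bf Lemma 3:} \emph{There is an absolute constant $m$, divisible by the order of every Weyl group of rank at most $8$, such that the following hold in case (iii) for every solvable subgroup $X$ of $T$.}

\begin{enumerate}
\item[(a)] \emph{The $p$-part of $[X:O_{p}(X)]$ divides $m$.}
\item[(b)] \emph{If $O_{p}(X) = 1$, then $X$ has an Abelian normal subgroup of rank at most $248$ and index at most $m$, and $X^{m}$ lies in a maximal torus of ${\bf G}$.}
\end{enumerate}

\noindent {\bf Proof:} By Mal'cev's theorem [8, Theorem 3.6], $X$ has a triangularizable normal subgroup $X_{0}$ whose index divides an absolute constant $m_{0}$. Let $w$ be a common multiple of the orders of the Weyl groups in question, and put $m = m_{0}w$. The Sylow $p$-subgroup of $X_{0}$ is normal in $X$, which gives (a).

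\medskip
If $O_{p}(X) = 1$, then $X_{0}$ is a diagonalizable $p^{\prime}$-group. By (F4) it normalizes a maximal torus. That torus contains $X_{0}^{w}$, and $X^{m} \leq X_{0}^{w}$.

\section{Statement and Proof of Theorem A}

\noindent {\bf Theorem A:} \emph{There is an absolute constant $c$ with the following property. Let $H$ be a solvable maximal subgroup of a non-solvable finite group $G$, with core $N$. Let $T$ be a simple factor of the socle of $G/N$, and suppose that $A = (H/N) \cap T$ has order greater than $c$.}

\medskip
\emph{Then every solvable subgroup $K$ of $G$ with the same order and Sylow numbers as $H$ is conjugate to $H$. In particular, every subgroup of $G$ isomorphic to $H$ is conjugate to $H$.}

\medskip
\noindent {\bf Proof:} We enlarge $c$ finitely many times as we go. Since $|T| > |A| > c$, we may assume that (i), (ii) or (iii) holds.

\medskip
In the first three cases below, we find a Sylow subgroup $R$ of $T$ such that $A = N_{T}(R)$ and every solvable subgroup $X$ of $T$ containing $R$ lies in $A$. Parts (a) and (c) of Lemma 2 then complete the proof in those cases.

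\medskip
\noindent {\it Case 1: (i) holds.} Take $R$ of order $r$. By Galois's theorem on solvable groups of prime degree, $R \lhd X$, as required.

\medskip
\noindent {\it Case 2: (ii) holds.} Let $p$ be the characteristic. By Zsigmondy's theorem, there is a prime $r$ modulo which $q$ has order $n$ in the linear case, and order $2n$ in the unitary case. Then $r \geq 2n+1$. The group $R = O_{r}(A)$ is a Sylow $r$-subgroup of $T$, and $N_{T}(R) = A$ by (M).

\medskip
Let $\tilde X$ be the preimage of $X$ in ${\rm SL}(n,q)$ or ${\rm SU}(n,q)$. An element of order $r$ is irreducible on the natural module, so $O_{p}(\tilde X) = 1$. By the Fong--Swan theorem, the Brauer character of this module lifts to an ordinary character of $\tilde X$ of degree $n$. The kernel of this character is a normal $p$-subgroup, so it is trivial. It\^o's theorem [9, Chapter 14] says that a solvable group with a faithful character of degree less than $r-1$ has a normal Sylow $r$-subgroup. Hence $R \lhd X$.

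\medskip
\noindent {\it Case 3: (iii) holds and $O_{p}(A) \neq 1$.} By (F1) and (M), we have $A = T \cap {\bf P}$ for an $F$-stable parabolic subgroup ${\bf P}$. As $A$ is solvable, (F2) shows that the Levi factor of ${\bf P}$ is a torus. So $A = N_{T}(R)$ for a Sylow $p$-subgroup $R$ of $T$.

\medskip
By Lemma 3(a), $[R:O_{p}(X)] \leq m$, and in particular $O_{p}(X) \neq 1$. By (F1), $X$ lies in an $F$-stable parabolic subgroup ${\bf P}_{1}$ whose unipotent radical contains $O_{p}(X)$. The finite Levi factor of ${\bf P}_{1}$ then has a Sylow $p$-subgroup of order at most $m$. By (F2), the Levi factor is a torus. So $R$ is normal in ${\bf P}_{1}^{F}$, and $X \leq A$.

\medskip
\noindent {\it Case 4: (iii) holds and $O_{p}(A) = 1$.} In this case a solvable overgroup of the relevant Sylow subgroup need not lie in $A$, and we shall need all of Lemma 2.

\medskip
By Lemma 3(b), we may assume that the exponent of $A$ does not divide $m^{2}$. Choose a maximal torus ${\bf T}$ containing $A^{m}$. Let $Z$ be a non-trivial characteristic subgroup of $A$ contained in $A^{m}$. Then $C_{\bf G}(Z)^{\circ}$ is an $F$-stable connected reductive group containing ${\bf T}$. By (M), its intersection with $T$ lies in $A$, and so is solvable. Hence (F2) gives
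\begin{equation}
C_{\bf G}(Z)^{\circ} = {\bf T}.
\end{equation}
Taking $Z = A^{m}$ and using (F3), we see that ${\bf T}$ is $F$-stable and $H_{0}$-invariant. By (M), $A = N_{T}({\bf T})$. Put $D = T \cap {\bf T}$. This is an $H_{0}$-invariant normal $p^{\prime}$-subgroup of $A$, and $|A/D|$ divides $m$.

\medskip
We next choose a prime $r \neq p$ such that $A$ has an $r$-element whose order does not divide $m^{2}$. If $p$ does not divide $m$, we take any such prime.

\medskip
If $p$ divides $m$, we require in addition that $r > m$. To see that this is possible, note that $p$ is now bounded. The number $|T|_{p^{\prime}}$ divides a product of boundedly many integers $p^{e}-1$ with $e = O(\log |T|)$. For a prime $s \neq p$, the $s$-part of $p^{e}-1$ is at most $ep^{2s}$. So the primes $s \leq m$ other than $p$ contribute to $|T|$ a factor bounded by a polynomial in $\log |T|$. On the other hand, the order formula for maximal tori shows that $|D|$ is at least a fixed positive power of $|T|$. For $c$ large, $|D|$ therefore has a prime divisor $r > m$.

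\medskip
Put $Y = O_{r}(A^{m})$. Then $Y^{m} \neq 1$, so $C_{\bf G}(Y^{m})^{\circ} = {\bf T}$ by (1). We claim that
\begin{equation}
N_{T}(X) \leq A \quad \mbox{whenever $Y \leq X \leq T$, $X$ is solvable and $O_{p}(X) = 1$.}
\end{equation}
Indeed, $X^{m}$ lies in a maximal torus by Lemma 3(b). This torus centralizes $Y^{m}$, so it is ${\bf T}$. Thus
$${\bf T} \leq C_{\bf G}(X^{m})^{\circ} \leq C_{\bf G}(Y^{m})^{\circ} = {\bf T}.$$
It follows that $N_{T}(X)$ normalizes ${\bf T}$, which proves (2).

\medskip
By (2), $A$ contains the normalizer of a Sylow $r$-subgroup of $T$. We may therefore apply Lemma 2, and we adopt its notation. Let $D_{i}$ and $Y_{i}$ be the $\bar H$-conjugates of $D$ and $Y$ in $A_{i}$. Since $Y_{i}$ is a normal $r$-subgroup of $A_{i}$, we have $Y_{i} \leq R_{i} \leq X_{i}$.

\medskip
By (2), a Hall $p^{\prime}$-subgroup of $X_{i}$ containing $R_{i}$ lies in $A_{i}$. So $|X_{i}|_{p^{\prime}}$ divides $|A|_{p^{\prime}}$ for every $i$, and Lemma 2(b) forces equality for every $i$. Hence $X_{i}$ contains a Hall $p^{\prime}$-subgroup of $A_{i}$. In particular, $D_{i} \leq X_{i}$.

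\medskip
We now show that $A_{i} \leq X_{i}$. If $p$ does not divide $m$, then $A_{i}$ is a $p^{\prime}$-group, and we have just proved this. Suppose then that $p$ divides $m$, so that $r > m$. The group $\bar P$ acts on the $r^{\prime}$-group
$$E = A_{1}/D_{1} \times \cdots \times A_{k}/D_{k}.$$
Since $|A_{i}/D_{i}| < r$, the stabilizer in $\bar P$ of the $i$th factor acts trivially on that factor. Consequently $C_{E}(\bar P)$ projects onto each factor.

\medskip
Now $\bar P$ is a Sylow $r$-subgroup of $(\bar H \cap S)\bar P$, and Sylow normalizers map onto Sylow normalizers in quotient groups. As $E$ is an $r^{\prime}$-group, it follows that $N_{\bar H \cap S}(\bar P)$ maps onto $C_{E}(\bar P)$. This normalizer lies in $\bar K \cap S$ by Lemma 2(a). So $X_{i} \cap A_{i}$ covers $A_{i}/D_{i}$, and again $A_{i} \leq X_{i}$.

\medskip
If $O_{p}(X_{i}) = 1$ for every $i$, then (2) gives $X_{i} \leq A_{i}$, and Lemma 2(c) finishes the proof. Otherwise, (F1) shows that $A$ lies in a proper $F$-stable parabolic subgroup ${\bf P}$. It remains to exclude this.

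\medskip
By the Schur--Zassenhaus theorem, $Y$ lies in an $F$-stable Levi subgroup ${\bf L}$ of ${\bf P}$. By (F4), $Y$ normalizes a maximal torus of ${\bf L}$. This torus contains $Y^{m}$, so it is ${\bf T}$. Hence $A \leq N_{\bf P}({\bf T}) \leq {\bf L}$, and the torus ${\bf S} = C_{\bf T}(A)^{\circ}$ contains $Z({\bf L})^{\circ} \neq 1$.

\medskip
The group ${\bf C} = C_{\bf G}({\bf S})$ is therefore a proper connected reductive subgroup of ${\bf G}$. It contains ${\bf T}$ and $A$, and it is $F$-stable and $H_{0}$-invariant. Having fewer roots than ${\bf G}$, it contains no Sylow $p$-subgroup of $T$. So $T \cap {\bf C} = A$ by (M), and then ${\bf C} = {\bf T}$ by (F2). Thus $A$ is Abelian. But $A$ contains the normalizer of a non-trivial Sylow $r$-subgroup of $T$, so $T$ has a normal $r$-complement by Burnside's theorem. This contradiction proves Theorem A.

\medskip
The condition on Sylow numbers cannot be dropped. Let $q \geq 4$ be a power of $2$, let $U$ be elementary Abelian of order $q/2$, and let $G = {\rm SL}(2,q) \times U$. The product of $U$ with a dihedral subgroup of order $2(q-1)$ is maximal in $G$. It has the same order as a Borel subgroup of ${\rm SL}(2,q)$, which is solvable and is not maximal in $G$.

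\section{Statement and Proof of Theorem B and some consequences}

\noindent {\bf Theorem B:} \emph{Let $H$ be any non-solvable finite group. There is a finite group $G$ with two subgroups isomorphic to $H$, of which one is maximal and the other is not. Moreover, $G$ may be chosen so that each of its composition factors is involved in $H$.}

\medskip
\noindent {\bf Proof:} We use a twisted wreath product. The maximality argument is that of Aschbacher and Scott [10], and is included for completeness. The point is to choose the simple group so that a second complement is available.

\medskip
Let $T$ be a minimal simple group involved in $H$. By Thompson's classification [11, Corollary 1], $T$ is ${\rm PSL}(3,3)$, or is one of ${\rm PSL}(2,\ell)$, ${\rm PSL}(2,2^{\ell})$, ${\rm Sz}(2^{\ell})$, ${\rm PSL}(2,3^{\ell})$ for a suitable prime $\ell$, which is odd in the last two cases.

\medskip
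In each case, $T = {\rm Inn}(T)$ has a complement $C$ in ${\rm Aut}(T)$ with $1 < C_{T}(C) < T$. In the first four cases, we take $C$ of prime order. It is generated by the inverse transpose map, by an involution of ${\rm PGL}(2,\ell) \setminus T$, or by a field automorphism, as appropriate. Then $C_{T}(C) \neq 1$, since a group with a fixed-point-free automorphism of prime order is nilpotent. In the last case, $C$ is generated by a field automorphism of order $\ell$ and a transposition of ${\rm PGL}(2,3) \cong S_{4}$. It then centralizes an involution of ${\rm PSL}(2,3)$.

\medskip
Consider the pairs $(Q,\psi)$ in which $Q \leq H$ and $\psi : Q \to {\rm Aut}(T)$ is a homomorphism whose image contains $T$. Choose such a pair with $|Q|$ as large as possible. Let $\gamma : Q \to C$ be the composite of $\psi$ with the projection ${\rm Aut}(T) \to C$.

\medskip
Let $\Omega$ be a left transversal to $Q$ in $H$ containing $1$, and let $B$ be the group of functions $\Omega \to T$. For $\theta \in \{\psi,\gamma\}$, define a homomorphism $\theta^{\ast} : H \to {\rm Aut}(B)$ by
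$$f^{\theta^{\ast}(h)}(x) = f(y)^{\theta(u)}, \qquad \mbox{where } hx = yu,\ y \in \Omega,\ u \in Q.$$
For each $h$, the automorphisms $\psi^{\ast}(h)$ and $\gamma^{\ast}(h)$ differ by an inner automorphism of $B$. Inside ${\rm Aut}(B) \times H$, identify $B$ with ${\rm Inn}(B) \times 1$, and put
$$H_{\theta} = \{ (\theta^{\ast}(h),h) : h \in H \}, \qquad G = BH_{\psi} = BH_{\gamma}.$$
Both $H_{\psi}$ and $H_{\gamma}$ are complements to $B$ in $G$, and are isomorphic to $H$. The composition factors of $G$ are $T$ and those of $H$.

\medskip
The group $H_{\gamma}$ normalizes the subgroup of $B$ consisting of the functions with values in $C_{T}(C)$. This subgroup is proper and non-trivial, so $H_{\gamma}$ is not maximal in $G$.

\medskip
To show that $H_{\psi}$ is maximal, let $B_{0}$ be a non-trivial $\psi^{\ast}(H)$-invariant subgroup of $B$. Since $H$ is transitive on the coordinates, the projection of $B_{0}$ to the coordinate $1$ is non-trivial. This projection is invariant under $\psi(Q) \geq T$, so it is $T$. Hence $B_{0}$ is a subdirect product of copies of $T$. It is therefore a direct product of full diagonal subgroups, whose supports form a system of blocks for $H$.

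\medskip
Let $Q_{1}$ be the stabilizer of the block containing $1$. Then $Q \leq Q_{1}$, and the block has size $[Q_{1}:Q]$. Identify the corresponding diagonal subgroup with $T$ by evaluation at $1$. The action of $Q_{1}$ on it extends $\psi$, so $Q_{1} = Q$ by the choice of $Q$. Thus all the blocks are singletons, and $B_{0} = B$. This proves Theorem B.

\medskip
Together with [3], Theorem B characterizes solvability. A finite group $H$ is solvable if and only if Newman's conclusion holds in every finite group which has $H$ as a maximal subgroup and has all its composition factors involved in $H$. For arbitrary overgroups, we have the following two results.

\medskip
\noindent {\bf Corollary C:} \emph{Let $H$ and $K$ be isomorphic subgroups of a finite group $G$, with $H$ maximal and $K$ not maximal. Then either $H$ is non-solvable, or both of the following hold, where $N$ is the core of $H$.}

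\begin{enumerate}
\item[(a)] \emph{The socle of $G/N$ is a direct power of a non-Abelian simple group $T$, and $H/N$ meets each of its simple factors in a non-trivial group of order at most $c$.}
\item[(b)] \emph{$T$ is ${\rm PSL}(2,q)$, ${\rm PSL}(3,q)$ or ${\rm PSU}(3,q)$ for some $q$, or belongs to a fixed finite set of simple groups.}
\end{enumerate}

\noindent {\bf Proof:} Suppose that $H$ is solvable. By [3], $G$ is not solvable, so Theorem A gives (a). In the lists of [4], the only infinite families in which $|A|$ remains bounded consist of extraspecial normalizers and subfield subgroups in the three families of groups named in (b).

\medskip
The last corollary extends the Sylow tower theorem of [1] to all finite groups. It has no exceptions, and does not use the classification.

\medskip
\noindent {\bf Corollary D:} \emph{Let $H$ be a solvable maximal subgroup of a finite group $G$, with core $N$. Suppose that $H/N$ is trivial or has a non-trivial normal Sylow subgroup, as is the case when $H$ has a Sylow tower. Then every subgroup $K$ of $G$ isomorphic to $H$ is maximal.}

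\medskip
\noindent {\bf Proof:} By [3], we may assume that $G$ is not solvable, so that $\bar H \neq 1$. Let $P$ be a Sylow subgroup of $H$ with $1 \neq \bar P \lhd \bar H$. Since $\bar H$ is maximal and core-free, $N_{\bar G}(\bar P) = \bar H$. Hence $P$ is a Sylow subgroup of $G$, and $N_{G}(P)$ lies in $H$ and maps onto $\bar H$.

\medskip
By Lemma 1, we may assume that $\bar H \leq \bar K$. As $\bar K$ is solvable and $\bar G$ is not, we have $\bar K = \bar H$. Therefore $K \leq H$, and so $K = H$.

\medskip
\begin{center}
{\bf References}
\end{center}

\noindent [1] Isaacs, I.M. \& Robinson, G.R., \emph{Isomorphic subgroups of solvable groups}, Proc. Amer. Math. Soc. {\bf 143} (2015) 3371--3376.

\medskip
\noindent [2] Glauberman, G. \& Robinson, G.R., \emph{More on a question of M. Newman on isomorphic subgroups of solvable groups}, J. Algebra {\bf 532} (2019) 1--7.

\medskip
\noindent [3] Zhang, B., \emph{Isomorphic subgroups and maximality in finite solvable groups}, arXiv:2612.50931.

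\medskip
\noindent [4] Li, C.H. \& Zhang, H., \emph{The finite primitive groups with soluble stabilizers, and the edge-primitive $s$-arc transitive graphs}, Proc. London Math. Soc. {\bf 103} (2011) 441--472.

\medskip
\noindent [5] Burness, T.C., \emph{Base sizes for primitive groups with soluble stabilisers}, Algebra Number Theory {\bf 15} (2021) 1755--1807.

\medskip
\noindent [6] Gorenstein, D., Lyons, R. \& Solomon, R., \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc. (1998).

\medskip
\noindent [7] Springer, T.A. \& Steinberg, R., \emph{Conjugacy classes}, in Lecture Notes in Math. {\bf 131}, Springer (1970) 167--266.

\medskip
\noindent [8] Wehrfritz, B.A.F., \emph{Infinite Linear Groups}, Springer (1973).

\medskip
\noindent [9] Isaacs, I.M., \emph{Character Theory of Finite Groups}, Academic Press (1976).

\medskip
\noindent [10] Aschbacher, M. \& Scott, L., \emph{Maximal subgroups of finite groups}, J. Algebra {\bf 92} (1985) 44--80.

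\medskip
\noindent [11] Thompson, J.G., \emph{Nonsolvable finite groups all of whose local subgroups are solvable}, Bull. Amer. Math. Soc. {\bf 74} (1968) 383--437.

\end{document}
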